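# A direct proof of the Pethő–Zimmer–Gebel–Herrmann bounds for $S$-integral points

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Fix integers $a,b$ for which $\Delta_0=4a^3+27b^2$ does not vanish, and consider the elliptic curve

$$E:\quad y^2=f(x)=x^3+ax+b. \tag{1}$$

Let $S$ consist of the place $\infty$ and $s-1$ primes, the largest of which is $Q$ (take $Q=1$ if $s=1$). A rational point $(x,y)$ belongs to $E(\mathbb Z_S)$ if $|x|_p\le1$ for every prime $p\notin S$. We write $h$ for the absolute logarithmic height of algebraic numbers.

Mordell [14] reduced the study of integral points on (1) to quartic Thue equations, and Baker [1] made this effective. Hajdu and Herendi [12] gave a completely explicit bound for $h(x)$ on $E(\mathbb Z_S)$. From it, Pethő, Zimmer, Gebel and Herrmann [16] derived a theorem which makes the elliptic logarithm method of [10] and [19] unconditional for $S$-integral points in every rank. Further height bounds are given in [2], [5], [6], [13] and by Pasten [15]. They involve other parameters or concern special curves.

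In this note we prove the theorem of [16], with its constants, without using [12] or any other bound for the solutions of a diophantine equation. To a point we attach a single algebraic number $w$. An identity shows that $w^2$ is very close to $1$ at a place where $x$ is large. A second identity shows that $w^2$ is a quotient of $S$-units from fields of degree at most four, up to a factor of bounded height. One application of the theory of logarithmic forms then bounds $h(x)$.

Section 2 contains the statement and Section 3 the proof. Section 4 compares the proof with earlier work and records the origin of its ingredients.

## 2 Notation and statement of the Theorem

Put $\log^*t=\max\{1,\log t\}$ and $\log^+t=\max\{0,\log t\}$. Let $P_1,\dots,P_r$, with $r\ge1$, be a basis of $E(\mathbb Q)$ modulo torsion, and let $g$ be the number of rational torsion points. The canonical height is $\hat h(P)=\frac12\lim 4^{-n}h(x(2^nP))$. Let $\lambda$ be the least eigenvalue of the quadratic form $\hat h(\sum n_iP_i)$.

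We parametrize $E(\mathbb C)$ by $(\wp(u),\frac12\wp'(u))$. The real period is then

$$\omega=\int_{t_0}^\infty\frac{dt}{\sqrt{f(t)}},$$

where $t_0$ is the largest real zero of $f$. (The factor $\frac12$ is not printed in [16], but this normalization gives the period in the example there.) As usual, on a bounded component of $E(\mathbb R)$ we take the real part of $u$. The elliptic logarithm is thus a homomorphism $u:E(\mathbb R)\to\mathbb R/\omega\mathbb Z$. Choose real representatives and put $u'_{i,\infty}=g\,u(P_i)/\omega$.

For a prime $q$, let $E_1(\mathbb Q_q)$ consist of the origin and the points with $|x|_q>1$. On this group the $q$-adic elliptic logarithm is the homomorphism

$$\psi_q(P)=z+\sum_{j\ge2}\frac{d_j}{j}z^j,\qquad z=-x/y,$$

with certain $d_j\in\mathbb Z$; see [18, Chapters IV and VII]. Since $E_1(\mathbb Q_q)$ has finite index, $\psi_q$ extends uniquely to a homomorphism $E(\mathbb Q_q)\to\mathbb Q_q$. Put $u'_{i,q}=\psi_q(mP_i)$, where $m=\operatorname{lcm}(g,\#\tilde E(\mathbb F_q))$ and $\tilde E$ is the reduction of $E$.

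Finally, put $\ell=\log^*Q$ and

$$c_2=\log\max\{(8|a|)^{1/4},(32|b|)^{1/6}\},$$

$$c_3=\tfrac{32}{3}|\Delta_0|^{1/2}\left(8+\tfrac12\log|\Delta_0|\right)^4,\qquad c_4=10^4\max\{16a^2,\,256|\Delta_0|^{3/2}\},$$

$$c_1=7\cdot10^{38s+49}s^{20s+15}Q^{24}\ell^{4s-2}c_3(\log c_3)^2\bigl(c_3+20(s-1)c_3+\log(ec_4)\bigr).$$

**Theorem** ([16]) *Write $P=(x,y)\in E(\mathbb Z_S)$ as*

$$P=n_1P_1+\dots+n_rP_r+T \tag{2}$$

*with integers $n_i$ and a torsion point $T$, and let $N=\max|n_i|$. Then*

$$N\le\sqrt{(c_1/2+c_2)/\lambda}, \tag{3}$$

*and at some place $q\in S$*

$$\Bigl|\sum_{i=1}^r n_iu'_{i,q}+n_{r+1}\Bigr|_q\le c_5\exp\{-(\lambda/s)N^2+c_2/s\}. \tag{4}$$

*If $q=\infty$, then $n_{r+1}$ is a suitable integer and $c_5=\sqrt8\,g/\omega$. If $q$ is finite, then $n_{r+1}=0$ and $c_5=1$.*

**Remarks**

1. We obtain (3) with the smaller constant $c_0$ of Section 3.1 in place of $c_1$.

2. For $q=\infty$, the proof of (4) in [16] assumes that $|x|_\infty$ exceeds a threshold, and the remaining points are left to a separate search. We prove (4) for all points. This is the only purpose of Lemma 3.

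## 3 Proof of the Theorem

We bound $h(x)$ in 3.1, deduce (3) in 3.2, and prove (4) in 3.3. Throughout, $e_1,e_2,e_3$ are the zeros of $f$, and

$$M=\max\{(2|a|)^{1/2},(4|b|)^{1/3}\}\ge1.$$

Then $2c_2=\log 2M$, and

$$|a|\le \tfrac12M^2,\qquad |b|\le \tfrac14M^3,\qquad |at+b|\le\tfrac34|t|^3\quad(t\in\mathbb C,\ |t|\ge M). \tag{5}$$

In particular, the $e_i$ are algebraic integers whose conjugates have modulus at most $M$.

### 3.1 A bound for $h(x)$.

**Proposition** *Every $(x,y)\in E(\mathbb Z_S)$ satisfies $h(x)\le c_0\le c_1$, where*

$$c_0=10^{37s+13}s^2Q^8\ell\,(32s\ell)^{8s}\,c_3(\log c_3)(c_3+\log c_4).$$

We quote three general facts about number fields. For a place $v$ of a number field $K$ above $q$, let $\|\cdot\|_v$ be the extension of $|\cdot|_q$ raised to the power $[K_v:\mathbb Q_q]$. Let $N_v$ be the norm of $v$ if $v$ is finite, and $N_v=2$ otherwise.

**(A)** *Logarithmic forms* (the estimates of Matveev and Yu in the form of [9, Theorem 4.2.1]; see also [11, Proposition 5]). Let $K$ have degree $d$. Let $\Gamma\subset K^*$ be a group generated modulo torsion by $k\ge1$ elements $\xi_1,\dots,\xi_k$, none a root of unity. Let $\beta\in K^*$ and $H\ge\max\{1,h(\beta)\}$. Then for every place $v$ and every $\xi\in\Gamma$ with $\beta\xi\ne1$,

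$$-\log\|1-\beta\xi\|_v\le C(d,k)\,\frac{N_v}{\log N_v}\,h(\xi_1)\cdots h(\xi_k)\,H\log^*\frac{N_vh(\xi)}{H},$$

where $C(d,k)=24(k+1)\log^*(dk)(\log^*d)^2(16ed)^{3k+5}$. (The sources take $H=\max\{1,h(\beta)\}$, and the right side is non-decreasing in $H$.)

**(B)** *Regulators* ([7, Lemma 3] and Louboutin's bound [2, Section 3.3]). If $K$ has degree $d$ and discriminant $D_K$, then its $S$-regulator satisfies

$$R_S\le|D_K|^{1/2}(\log^*|D_K|)^{d-1}\prod_v\log N_v,$$

where $v$ runs over the finite places above $S$.

**(C)** *Small heights* ([20]; see [2, Section 3.4]). If $K$ has degree $d\le4$ and $\varepsilon\in K^*$ is not a root of unity, then $d\,h(\varepsilon)\ge2/(\log12)^3>1/8$.

Now let $(x,y)\in E(\mathbb Z_S)$. Choose $\alpha_i$ with $\alpha_i^2=x-e_i$ and $\alpha_1\alpha_2\alpha_3=y$, and put

$$\theta_0=\alpha_1+\alpha_2+\alpha_3,\qquad \theta_i=2\alpha_i-\theta_0\quad(i=1,2,3).$$

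Since $\sum\alpha_i^2=3x$ and $\sum_{i<j}\alpha_i^2\alpha_j^2=3x^2+a$, each $\theta_i$ satisfies $(\theta^2-3x)^2=4(3x^2+a)+8y\theta$. It is therefore a zero of Mordell's quartic

$$F(X)=X^4-6xX^2-8yX-3x^2-4a\in\mathbb Z_S[X].$$

Up to sign, the six differences of the $\theta_i$ are the numbers $2(\alpha_i\pm\alpha_j)$, and

$$(\alpha_i+\alpha_j)(\alpha_i-\alpha_j)=e_j-e_i.$$

Hence the $\theta_i$ are distinct, and the discriminant of $F$ has absolute value $D=2^{12}|\Delta_0|$. The same relations show that

$$w=\frac{\alpha_2+\alpha_3}{\alpha_1+\alpha_3}$$

satisfies the two identities

$$w-1=\frac{e_1-e_2}{(\alpha_1+\alpha_2)(\alpha_1+\alpha_3)},\qquad w^2=\frac{e_2-e_3}{e_3-e_1}\cdot\frac{F'(\theta_1)}{F'(\theta_2)}. \tag{6}$$

The splitting field $L$ of $F$ contains the $\alpha_i=(\theta_0+\theta_i)/2$, and hence the $e_i$. We do not assume that $F$ is irreducible, so $A=\mathbb Q[X]/(F)$ is a product of number fields $K$ whose degrees add up to $4$.

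**Lemma 1** *The product of the discriminants $D_K$ divides $D$.*

**Proof.** Fix a prime $p$. If $|x|_p\le1$, put $G=F$. Otherwise put $z=y/x$, $c=z^2-x=(ax+b)/x^2$ and

$$G(X)=z^2F(X/z-z)=z^{-2}X^4-4X^3+6cX^2-4z^2cX+z^2(c^2+4b/x).$$

Here $|z^2|_p=|x|_p$ and $|c|_p\le|x|_p^{-1}$. In both cases $G=g_0X^4+\dots+g_4$ has $p$-integral coefficients, has the same discriminant as $F$, and has a zero $\tau$ generating $A$.

The basis

$$1,\qquad g_0\tau,\qquad g_0\tau^2+g_1\tau,\qquad g_0\tau^3+g_1\tau^2+g_2\tau$$

of $A$ also has this discriminant. Its elements are integral at every place above $p$. This is clear where $\tau$ is integral. At the other places, use $G(\tau)=0$ to write them as polynomials in $\tau^{-1}$ with $p$-integral coefficients. Thus $\operatorname{ord}_p\prod D_K\le\operatorname{ord}_pD$. □

**Lemma 2** *Put $W=(32s\ell)^{4s}c_3$. There are $\gamma,\xi_1,\dots,\xi_k\in L^*$, with $k\le4s-1$, and integers $b_i$ such that*

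$$\frac{F'(\theta_1)}{F'(\theta_2)}=\gamma\,\xi_1^{b_1}\cdots\xi_k^{b_k},\qquad h(\gamma)\le W,\qquad\prod_{i=1}^k\max\{1,h(\xi_i)\}\le\frac{W}{40s}.$$

**Proof.** Consider a factor $K$ of $A$, of degree $d$, with $t\le ds$ places above $S$. For $\eta\in K^*$ let $\operatorname{Log}\eta\in\mathbb R^t$ have the coordinates $\log\|\eta\|_v$ at these places. If $\eta$ is an $S$-integer, then $d\,h(\eta)$ is the sum of the positive coordinates.

For an $S$-unit the coordinates have sum $0$, so $d\,h(\eta)$ is at most the sum of the absolute values of the first $t-1$ of them. These $t-1$ coordinates map the $S$-units onto a lattice of covolume $R_S$. The unit ball of the sum norm has volume $2^{t-1}/(t-1)!$. Minkowski's second theorem therefore gives $t-1$ independent $S$-units $\varepsilon_i$ with

$$\prod d\,h(\varepsilon_i)\le(t-1)!\,R_S. \tag{7}$$

Let $\delta_K$ be the image of $F'$ in $K$. The $\delta_K$ are $S$-integers, and the product of their norms is $\pm D$. So the sum $\nu$ of the coordinates of $\operatorname{Log}\delta_K$ lies in $[0,\log D]$. Write

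$$\operatorname{Log}\delta_K=(0,\dots,0,\nu)+\sum(b_i+\sigma_i)\operatorname{Log}\varepsilon_i,\qquad b_i\in\mathbb Z,\quad 0\le\sigma_i<1.$$

The $S$-integer $\gamma_K=\delta_K\prod\varepsilon_i^{-b_i}$ then satisfies

$$h(\gamma_K)\le\log D+\sum h(\varepsilon_i). \tag{8}$$

Now list the units obtained from all factors as $\varepsilon_1,\dots,\varepsilon_k$, so that $k\le4s-1$. Put $\mu_i=8d\,h(\varepsilon_i)$, where $d$ is the degree of the corresponding factor. By (C), $\mu_i\ge1$.

A finite place above $S$ of residue degree $j$ has $\log N_v\le j\ell\le(2\ell)^j$. Hence (B) and Lemma 1 give

$$\prod_KR_S\le D^{1/2}(\log D)^3(2\ell)^{4s-4}\le6c_3(2\ell)^{4s-4}.$$

Together with (7) and $(4s-1)!\le(2s)^{4s-1}$, this yields

$$\mu_1\cdots\mu_k\le(16s)^{4s-1}\cdot6c_3(2\ell)^{4s-4}\le W/(40s).$$

Regard each $\varepsilon_i$ as an element of $A^*$ with component $1$ in the other factors. Then $F'=(\gamma_K)_K\prod\varepsilon_i^{b_i}$ in $A^*$. Apply the homomorphism $A^*\to L^*$, $U\mapsto U(\theta_1)/U(\theta_2)$, and let $\gamma$ and $\xi_i$ be the images of $(\gamma_K)_K$ and $\varepsilon_i$. We have $h(\xi_i)\le2h(\varepsilon_i)\le\mu_i$. By (8),

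$$h(\gamma)\le2\log D+\sum\mu_i\le2c_3+kW/(40s)\le W.\qquad\square$$

**Proof of the Proposition.** Put $H=W+4c_2$ and $C=10^{37s+10}Q^8W$. We first show that

$$h(x)\le HC\log C. \tag{9}$$

We may assume that $h(x)\ge sH$. Since $x$ is an $S$-integer, some $q\in S$ has $\log|x|_q\ge h(x)/s$. Extend $|\cdot|_q$ to an absolute value $|\cdot|$ on $\overline{\mathbb Q}$. Then $|e_i|\le M$ and

$$|x|\ge e^H=4M^2e^W\ge(48M)^2.$$

Choose the signs of $\alpha_2,\alpha_3$ so that $|\alpha_1+\alpha_j|\ge|\alpha_1-\alpha_j|$ for $j=2,3$, replacing $y$ by $-y$ if necessary. Whether $q$ is finite or not, this forces $|\alpha_1+\alpha_j|\ge\frac12|\alpha_1|$. The first identity in (6) gives

$$0<|w-1|\le\frac{8M}{|x-e_1|}\le\frac{16M}{|x|}\le\frac13|x|^{-1/2}.$$

Since $\frac12\le|2|\le2$, we also have $0<|w+1|\le3$. So $w^2\ne1$, and at the place $v$ of $L$ defined by $|\cdot|$,

$$-\log\|1-w^2\|_v\ge\tfrac12\log|x|\ge\frac{h(x)}{2s}. \tag{10}$$

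By the second identity in (6) and Lemma 2, $w^2=\beta\xi$ with

$$\xi=\prod\xi_i^{b_i},\qquad\beta=\gamma\,\frac{e_2-e_3}{e_3-e_1},\qquad h(\beta)\le W+2\log2M=H.$$

From $h(\alpha_i)\le\frac12h(x)+c_2$ we get $h(w)\le2h(x)+4c_2+\log4\le3h(x)$. Hence $h(\xi)\le7h(x)$.

We apply (A) in $L$ to the group generated by the $\xi_i$. Roots of unity are omitted from the list of generators, and if nothing remains we adjoin the generator $2$. The Galois group of $L$ permutes four zeros, so it has order at most $24$ and its elements have order at most $4$. Residue degrees in $L$ are therefore at most $4$, which gives $N_v\le2Q^4$ and $N_v/\log N_v\le3Q^4$. Moreover,

$$C(24,4s-1)\le96s\log(96s)(\log24)^2\,1044^{12s+2}\le10^{37s+9}.$$

With $Y=14Q^4h(x)/H$, comparison of (A) and (10) gives

$$\frac{h(x)}{2s}\le10^{37s+9}\cdot3Q^4\cdot\frac W{40s}\cdot H\log Y.$$

Thus $Y\le C\log Y$. As $\log Y\le\sqrt Y$, it follows that $Y\le C^2$, and then that $Y\le2C\log C$. This proves (9).

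It remains to compare constants. From $27b^2\le|\Delta_0|+4|a|^3$ we get $M^2\le2\max\{|a|,|\Delta_0|\}$, and so $4c_2=\log 4M^2\le\log c_4$. Also $\log(32s\ell)\le4s\ell$. Therefore

$$H\le(32s\ell)^{4s}(c_3+\log c_4),\qquad\log C\le133s^2\ell+\log c_3\le10^3s^2\ell\log c_3,$$

and (9) gives $h(x)\le c_0$.

Finally, $32^8\le10\cdot24^8$ and $(24/s)^{8s}\le e^{192/e}<10^{31}$, so $32^{8s}\le10^{s+31}s^{8s}$. From $\ell\le sQ^{1/s}$ we get $\ell^{4s+3}\le s^{4s+3}Q^7$. Hence

$$c_0\le10^{38s+44}s^{20s+5}Q^{15}\ell^{4s-2}c_3(\log c_3)(c_3+\log c_4)\le c_1.\qquad\square$$

### 3.2 The canonical height and the proof of (3).

For $R\in E(\mathbb Q)$ write $x(R)=U/V$ in lowest terms, with $(U,V)=(1,0)$ at the origin. Put $H_M(R)=\max\{|U|,M|V|\}$. The duplication formula reads

$$x(2R)=\frac{U^4-2aU^2V^2-8bUV^3+a^2V^4}{4V(U^3+aUV^2+bV^3)}.$$

By (5), the numerator has absolute value at most $\frac{17}4H_M(R)^4$, and $M$ times the denominator has absolute value at most $7H_M(R)^4$. Hence $2H_M(2R)\le(2H_M(R))^4$. Iteration gives $2\hat h(R)\le\log(2H_M(R))$.

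For the point (2) we have $\lambda N^2\le\hat h(P)$. Since $x$ is an $S$-integer, we conclude that

$$2(\lambda N^2-c_2)\le\log^+\frac{|x|_\infty}{M}+\sum_{q\in S,\ q\ne\infty}\log^+|x|_q. \tag{11}$$

The right side is at most $h(x)$, so the Proposition gives (3).

### 3.3 The local estimates and the proof of (4).

**Lemma 3** *We have $\omega\le2\sqrt8\,g$.*

**Proof.** Define $\rho,\kappa>0$ by $\rho^4=f'(t_0)$ and $4\rho^2\kappa^2=2\rho^2+3t_0$. The last number is positive because it equals $f(t_0+\rho^2)/\rho^4$. From $f(t_0+X)=X^3+3t_0X^2+\rho^4X$ we find

$$\Delta_0=\rho^8(4\rho^4-9t_0^2)=16\rho^{12}\kappa^2(1-\kappa^2).$$

Substitute $t=t_0+\rho^2e^{2\sigma}$ and $z=\sinh\sigma$ in the period, and then use the symmetry $z\mapsto\kappa/z$. This gives

$$\omega=\frac2\rho\int_0^\infty\frac{dz}{\sqrt{(z^2+1)(z^2+\kappa^2)}}\le\frac4\rho\int_0^{\sqrt\kappa}\frac{dz}{\sqrt{z^2+\kappa^2}}=\frac{4J}\rho,$$

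where $\sinh J=\kappa^{-1/2}$. Now $\sinh J\ge J+J^3/6+J^5/120\ge\max\{J,J^3/3\}$, so $J^{12}\le\min\{\kappa^{-6},81\kappa^{-2}\}$. Using the first bound for $\kappa\ge1$ and the second for $\kappa<1$, we obtain

$$\omega^{12}|\Delta_0|\le2^{28}\kappa^2|1-\kappa^2|J^{12}\le81\cdot2^{28}.$$

If $g=1$, then $f$ is irreducible, and $|\Delta_0|\ge23$ because $23$ is the least absolute discriminant of a cubic field. So $g^{12}|\Delta_0|\ge23$ in all cases, and $\omega^{12}\le2^{30}g^{12}$. □

Put $B=\exp\{(\lambda N^2-c_2)/s\}$, so that the right side of (4) is $c_5/B$. If $B\le1$, take $q=\infty$ and choose $n_{r+1}$ so that the left side is at most $\frac12$. Lemma 3 then gives (4).

If $B>1$, one of the $s$ terms on the right of (11) is at least $2\log B>0$. This leaves two cases.

*Case 1: $|x|_\infty\ge MB^2$.* By (5), $f(t)<0$ for $t\le-M$ and $f(t)\ge t^3/4$ for $t\ge M$. So $x\ge MB^2$, and $u(P)$ has a representative of absolute value

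$$\frac12\int_x^\infty\frac{dt}{\sqrt{f(t)}}\le\frac2{\sqrt x}\le\frac{\sqrt8}B.$$

Since $gT$ is the origin, $\sum n_iu'_{i,\infty}\equiv g\,u(P)/\omega\pmod{\mathbb Z}$. This proves (4) with $q=\infty$.

*Case 2: $|x|_q\ge B^2$ for a prime $q\in S$.* Then $P\in E_1(\mathbb Q_q)$, and $z=-x/y\in q\mathbb Z_q$ has $|z|_q=|x|_q^{-1/2}$. Since $\operatorname{ord}_qj\le j-1$, every term of the series for $\psi_q(P)$ has absolute value at most $|z|_q$. As $\psi_q(T)=0$,

$$\Bigl|\sum_{i=1}^r n_iu'_{i,q}\Bigr|_q=|m\,\psi_q(P)|_q\le|x|_q^{-1/2}\le1/B.$$

This completes the proof of the Theorem. □

## 4 Comparison with earlier proofs

In [16] the bound for $h(x)$ is quoted from [12], so Section 3.1 should be compared with the work behind that quotation. The classical route has three stages. One reduces Mordell's quartic to a form with small coefficients, bounds the solutions of the resulting Thue–Mahler equation as in [8], and carries the bound back to $x$. Reducible forms need separate attention. (We attribute this route to [12] from memory; our proof does not depend on the attribution.)

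The identities (6) replace all three stages. They apply to $F$ as it stands, because Lemma 2 depends on the discriminant of $F$ and not on the size of its coefficients. Reducible and irreducible quartics are treated together, as are finite and infinite places, and the exponents $b_i$ are never estimated. The deep input that remains is the general estimate (A) for logarithmic forms. In the rest of the proof, the elementary inequalities (5) replace both the height comparison theorem and the integral estimate from [10] which are quoted in [16].

The individual devices have earlier sources. The quartic $F$ is Mordell's [14], and the use of the numbers $\alpha_i\pm\alpha_j$ goes back to Siegel [17]. The passage from $F$ to $G$ is a local minimization of the kind used by Birch and Swinnerton-Dyer [4]. The basis in Lemma 1 is that of Birch and Merriman [3]. Lemma 2 is a variant of the standard reduction by $S$-units, as in [7]. A height weighted by the coefficients of the curve, as in 3.2, is Zimmer's idea [21].

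The closest recent argument known to us is Pasten's treatment of irreducible cubic Thue–Mahler equations [15]. He too applies (A) to a quotient of conjugate values of a derivative, crediting Okazaki for the underlying idea, and he also uses [3] and [20]. By adjoining that value to the unit group he obtains a better dependence on the discriminant, which is not needed here. Our contribution is to link such a quotient directly to the point on (1) through (6), with no Thue–Mahler equation in between, and to show that this suffices for the constants of [16].

Nothing is lost numerically, in part because (A) is more recent than [12]. For $s=1$ we have

$$c_0<1.1\cdot10^{62}\,c_3(\log c_3)(c_3+\log c_4).$$

This also proves the refinement for integral points in Remark 2 of [16], where the numerical factor is $5\cdot10^{64}$.
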